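\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Op}{Op}
\newcommand{\bG}{{\bar G}}
\newcommand{\bpi}{{\boldsymbol\pi}}
\newcommand{\g}{\mathfrak g}
\newcommand{\Or}{\mathcal O}
\newcommand{\Fl}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

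\title{Invariant multilinear forms for the $p$-adic general linear group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a $p$-adic field and let $\pi_1,\dots,\pi_k$ be irreducible smooth representations of $\GL_n(F)$ whose cuspidal supports are in general position. Their wave-front sets define a dimension vector $\alpha$ of a star-shaped quiver. We prove that $\pi_1\otimes\cdots\otimes\pi_k$ carries an infinite dimensional space of invariant linear forms if and only if $\alpha$ is an imaginary root, provided that $\alpha$ is not a proper multiple of an isotropic root. For subquotients of principal series we determine the dimension for every $\alpha$: it is $0$, $1$ or $\infty$ according as $\alpha$ is not a root, a real root or an imaginary root.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a finite extension of $\mathbb Q_p$ and let $G=\GL_n(F)$ with $n\geq2$. By a \emph{tuple} we mean a sequence $\bpi=(\pi_1,\dots,\pi_k)$ of irreducible smooth representations of $G$ whose central characters have trivial product. We are concerned with the multiplicity
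\[ m(\bpi)=\dim\Hom_G(\pi_1\otimes\cdots\otimes\pi_k,\mathbb C)\in\{0,1,2,\dots,\infty\}. \]
For $k=3$, finding $m(\bpi)$ is the branching problem for the tensor product of two representations.

For $n=2$ and $k=3$ the problem was solved by D.~Prasad \cite{Pr}. For $n\geq3$ the diagonal subgroup of $G^3$ is not spherical, and it is not even clear when $m(\bpi)$ is finite. Particular families are understood through their relation to particular models. The main example is that of the Rankin-Selberg and Fourier-Jacobi models, where $\pi_3$ is induced from a character of the parabolic of type $(n-1,1)$ (see \cite{JPSS}, \cite{Su}, \cite{Ch}). Over archimedean fields, Aizenbud and Gourevitch \cite{AG} give sufficient conditions for a product of small representations to have finite multiplicities. We know of no earlier criterion, valid for all $n$, for $m(\bpi)$ to be finite, zero or one.

More is known over finite fields. Hausel, Letellier and Rodriguez-Villegas \cite{HLR} and Letellier \cite{Le} showed that a tuple of split characters of $\GL_n(\mathbb F_q)$ in general position has non-zero multiplicity exactly when a certain vector is a root of a star-shaped quiver. The same roots govern the additive Deligne-Simpson problem, by the work of Crawley-Boevey \cite{CB2}. In this paper we prove that they govern the $p$-adic problem as well.

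We need two definitions. Let $\rho$ be a cuspidal representation of $\GL_a(F)$. The segment $\Delta=\{\rho,|\det|\rho,\dots,|\det|^{b-1}\rho\}$ has \emph{length} $b(\Delta)=b$ and \emph{degree} $n(\Delta)=ab$. Let $\pi=Z(\Delta_1,\dots,\Delta_t)$ in the Zelevinsky classification. We write $\zeta(\pi)=Z(\Delta_1)\times\cdots\times Z(\Delta_t)$, and we let $\mu(\pi)$ be the partition of $n$ to which each segment contributes $a$ parts equal to $b$. For example, $\mu(\pi)=(1^n)$ if $\pi$ is generic. For a partition $\mu$, let $\Or_\mu$ be the orbit of nilpotent matrices $X$ such that $X^j$ has rank $n-\mu_1-\dots-\mu_j$ for all $j$. The closure of $\Or(\pi)=\Or_{\mu(\pi)}$ is the wave-front set of $\pi$.

Let $Q$ be the quiver with a central vertex $0$ and $k$ legs
\[ 0\leftarrow[i,1]\leftarrow[i,2]\leftarrow\cdots\leftarrow[i,n-1]\qquad(1\le i\le k). \]
Let $q$ be its Tits form. A root $\beta$ of $Q$ is real if $q(\beta)=1$, imaginary if $q(\beta)\le0$, and isotropic if $q(\beta)=0$.

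\begin{definition}
The \emph{dimension vector} $\alpha=\alpha(\bpi)$ is given by
\begin{equation}\label{alpha}
\alpha_0=n,\qquad \alpha_{[i,j]}=n-\mu^i_1-\dots-\mu^i_j,\qquad\text{where }\mu^i=\mu(\pi_i).
\end{equation}
We call $\alpha$ \emph{exceptional} if $\alpha=l\beta$ for an isotropic root $\beta$ and an integer $l\geq2$. We let $d(\bpi)$ be the greatest common divisor of the degrees of all the segments of $\pi_1,\dots,\pi_k$.
\end{definition}

\begin{definition}\label{nonres}
Let $0<r<n$, and for each $i$ let $S_i$ be a sub-multiset of total degree $r$ of the cuspidal support of $\pi_i$. Let $\omega_S$ be the product of the central characters of all the members of $S_1,\dots,S_k$. We say that $\bpi$ is \emph{non-resonant} if no such $\omega_S$ has the form $|\cdot|^{j/2}$ with $j\in\mathbb Z$.
\end{definition}

Non-resonance plays the part of the general position hypothesis of \cite{HLR} and \cite{Le}. Our main result is the following.

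\begin{theorem}\label{main}
Let $\bpi$ be a non-resonant tuple with dimension vector $\alpha$.
\begin{enumerate}
\item If $\alpha$ is not an imaginary root, then $m(\bpi)<\infty$.
\item If $\alpha$ is an imaginary root and is not exceptional, then $m(\bpi)=\infty$.
\item Suppose that $d(\bpi)=1$. If $\alpha$ is not a root, then $m(\bpi)=0$. If $\alpha$ is a real root, then $m(\bpi)\le1$, with equality when all the $\zeta(\pi_i)$ are irreducible.
\end{enumerate}
\end{theorem}

If $\pi_1$ is cuspidal, then $\bpi$ is automatically non-resonant and $\alpha$ is not exceptional. In that case $m(\bpi)=\infty$ if and only if $\alpha$ is an imaginary root, whatever $\pi_2,\dots,\pi_k$ may be.

The split characters of \cite{Le} correspond here to the subquotients of principal series. For these we have a complete answer.

\begin{theorem}\label{split}
Let $\bpi$ be a non-resonant tuple such that the cuspidal support of every $\pi_i$ consists of characters of $F^\times$. Then
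\[ m(\bpi)=\begin{cases}0&\text{if $\alpha$ is not a root,}\\ 1&\text{if $\alpha$ is a real root,}\\ \infty&\text{if $\alpha$ is an imaginary root.}\end{cases} \]
\end{theorem}

For large representations non-resonance can be dropped. Let $\delta$ be the minimal imaginary root of an extended Dynkin subquiver of $Q$, and let $l\geq2$. As in \cite[\S5]{CB2}, a vector is \emph{of type} (I) if it equals $l\delta$. It is \emph{of type} (II) if it equals $l\delta+\epsilon_u$, where $\epsilon_u$ is the coordinate vector of a vertex outside the subquiver joined to a vertex at which $\delta$ is $1$.

\begin{theorem}\label{large}
Let $\bpi$ be any tuple and let $b_i$ be the largest length of a segment of $\pi_i$. If $\sum_i(n-b_i)\geq2n$ and $\alpha$ is not of type {\rm(I)} or {\rm(II)}, then $m(\bpi)=\infty$.
\end{theorem}

This applies, for instance, to every triple of generic representations when $n\geq3$.

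\begin{remark}
The partitions $(1^n),(1^n),(n-1,1)$ give a real root, which is the Rankin-Selberg case. Other real roots come from $(1^{2r}),(r,r-1,1),(r,r)$, from $(1^6),(2,2,2),(4,2)$, and from $n+1$ copies of $(n-1,1)$. In the last example the relevant flag variety is $(\mathbb P^{n-1})^{n+1}$, on which $G$ has infinitely many orbits if $n\geq3$. So multiplicity one is not explained by finiteness of orbits.
\end{remark}

\subsection{Remarks on the Proof}
We first filter a tensor product of induced representations by the orbits on a product of flag varieties, and discard pieces by comparing central characters and cuspidal supports. This is a standard argument for $\Ext$ branching laws (see \cite{Ch}, \cite{Qa}). It shows that all higher $\Ext$ groups vanish. Together with Kac's theorem it also handles representations induced from characters when $\alpha$ is not imaginary.

For general cuspidal supports we write the multiplicity as a limit of Euler characteristics on the building, using the resolutions of Schneider-Stuhler \cite{SS} and Meyer-Solleveld \cite{MS}. We localize these Euler characteristics by the Morse theory of Bestvina-Brady \cite{BB}, applied to a convex function that detects King's stability \cite{Ki}. This proves finiteness. When $d(\bpi)=1$ it also allows us to replace each $Z(\Delta)$ by its expansion near the identity.

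For lower bounds we integrate matrix coefficients of vectors microlocalized at nilpotent matrices $X_i\in\Or(\pi_i)$ with sum zero. The use of stability to control such integrals is due to Nelson and Venkatesh \cite{NV}. Our matrices usually have a common invariant subspace, so they are not stable, and the integral has to be regularized.

\subsection{Organization of the Paper}
Section \ref{s2} fixes notation and Section \ref{s3} contains the linear algebra that we need. The orbit filtration is studied in Section \ref{s4} and the building in Section \ref{s5}. The upper bounds of Theorem \ref{main} are proved in Section \ref{s6}. Its lower bound and Theorem \ref{large} are proved in Section \ref{s7}, and Theorem \ref{split} in Section \ref{s8}. Section \ref{s9} lists the cases that we leave open.

\section{Preliminaries}\label{s2}

\subsection{Basic Notations}
Let $O$ be the ring of integers of $F$ and $\varpi$ a uniformizer. Let $\psi$ be an additive character that is trivial on $O$ but not on $\varpi^{-1}O$. We put $\g=M_n(F)$, $\Lambda=M_n(O)$, $K=\GL_n(O)$ and $K_M=1+\varpi^M\Lambda$, and we give $\g$ the sup norm. Let $Z$ be the centre of $G$ and let $\bG=G/Z$.

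For a smooth representation $V$ of $\bG$, we write $H_j(V)$ for its smooth homology. The dual of $H_j(V)$ is $\Ext^j_{\bG}(V,\mathbb C)$, and $H_j(V)=0$ for $j\geq n$. We put $m(V)=\dim H_0(V)$.

\subsection{Wave-front Sets}
Nilpotent orbits are ordered by closure. By \cite[Theorem 7.1]{Ze}, $\pi$ occurs once in $\zeta(\pi)$. The multisegments of the other constituents are obtained by repeatedly replacing two linked segments by their union and intersection. Hence
\begin{equation}\label{lower}
\Or(\pi')<\Or(\pi)\quad\text{for every other constituent $\pi'$ of $\zeta(\pi)$.}
\end{equation}

Let $P_\nu$ be the standard parabolic of type $\nu$ and let $I_\nu=C^\infty(G/P_\nu)$. For irreducible $\pi$ and large $M$ there is an equality of virtual representations
\begin{equation}\label{germ}
\pi|_{K_M}=I_{\mu(\pi)}|_{K_M}+\sum_{\Or_\nu<\Or(\pi)}c_\nu\, I_\nu|_{K_M},\qquad c_\nu\in\mathbb Z.
\end{equation}
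This is due to Howe \cite{Ho} and M\oe glin-Waldspurger \cite[II.2]{MW}. For all $p$, see \cite[Theorems 1.3 and 1.6]{HV} together with \cite[\S8]{Ze}.

For $R\geq1$, $X\in\varpi^{-R}\Lambda$ and $N\geq3R$, the formula
\[ \chi^N_X(1+Y)=\psi(\varpi^{-N}\tr XY) \]
defines a character of $K_{N-R}$. We use the same notation for $X\in\g^k$ and $K_{N-R}^k$.

\begin{lemma}\label{ktype}
If $\chi^N_X$ occurs in $I_\nu$, then $X+\varpi^R\Lambda$ meets $\overline{\Or_\nu}$. If it occurs in $\pi$ and \eqref{germ} holds on $K_{N-R}$, then $X+\varpi^R\Lambda$ meets $\overline{\Or(\pi)}$.
\end{lemma}

\begin{proof}
In the first case $\chi_X^N$ is trivial on $K_{N-R}\cap P$ for some conjugate $P$ of $P_\nu$. So $X\in\mathfrak n+\varpi^R\Lambda$, where $\mathfrak n\subset\overline{\Or_\nu}$ is the nilradical of the Lie algebra of $P$. The second case follows by \eqref{germ}.
\end{proof}

\subsection{Roots}
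Let $(\ ,\ )$ be the symmetric form with $(\beta,\beta)=2q(\beta)$. The Weyl group $W$ is generated by the reflections $s_v\beta=\beta-(\beta,\epsilon_v)\epsilon_v$. The \emph{fundamental region} consists of the non-zero $\beta\geq0$ with connected support such that $(\beta,\epsilon_v)\le0$ for all $v$. The positive imaginary roots are the $W$-translates of its elements \cite{Ka}.

Formula \eqref{alpha} attaches a dimension vector to any $k$ compositions $\mu^i$ of $n$. The reflection at $[i,j]$ interchanges $\mu^i_j$ and $\mu^i_{j+1}$. For partitions we have
\begin{equation}\label{tits}
q(\alpha)=n^2-\tfrac12\sum_i\dim\Or_{\mu^i}.
\end{equation}

\begin{lemma}\label{roots}
\begin{enumerate}
\item A non-zero integral vector $\beta$ is a positive imaginary root if and only if $w\beta\geq0$ for all $w\in W$.
\item Let $\alpha'\ne\alpha$ be attached to partitions $(\nu^i)$ and $(\mu^i)$ with $\Or_{\nu^i}\le\Or_{\mu^i}$ for all $i$. If $\alpha'$ is a root, then $\alpha$ is an imaginary root.
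\end{enumerate}
\end{lemma}

\begin{proof}
(1) The positive imaginary roots form a $W$-stable set. Conversely, suppose that $W\beta\geq0$, and take $\gamma\in W\beta$ of minimal height. Then $(\gamma,\epsilon_v)\le0$ for all $v$. So $q\le0$ on the restriction of $\gamma$ to each component of its support. Since $q$ is positive definite on the legs, every component contains the vertex $0$. Thus $\gamma$ lies in the fundamental region.

(2) The roots whose coordinate at $0$ is $-n$ are the weights of a finite dimensional module over the semisimple Lie algebra of the legs. For this algebra $-\alpha'$ and $-\alpha$ are dominant, and $\alpha-\alpha'$ is a sum of its simple roots. The set of weights of such a module is saturated, so $-\alpha$ is a root. By \eqref{tits} we have $q(\alpha)<q(\alpha')\le1$.
\end{proof}

\section{Some Lemmas on the Preprojective Algebra}\label{s3}

A module $R$ over the preprojective algebra $\Pi$ of $Q$ consists of finite dimensional spaces $R_v$ and maps in both directions along every edge. The relations say that, with the usual signs, each composite
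\[ R_v\xrightarrow{\ \out_v\ }\bigoplus_{u\sim v}R_u\xrightarrow{\ \inn_v\ }R_v \]
is zero. The one dimensional module $S_v$ is a quotient of $R$ exactly when $\inn_v$ is not surjective. It is a submodule exactly when $\out_v$ is not injective. We call $R$ \emph{nilpotent} if all its composition factors are of the form $S_v$, and a \emph{brick} if its endomorphisms are scalars.

We recall the reflection functors \cite[\S2]{BK}. If $\inn_v$ is surjective, we define $R^+$ by replacing $R_v$ with $\ker\inn_v$. The new $\out_v$ is the inclusion and the new $\inn_v$ is $\out_v\inn_v$. This is an equivalence from modules with $\inn_v$ surjective to modules with $\out_v$ injective, and it acts on dimension vectors by $s_v$. There is a morphism $R\to R^+$ which is $\out_v$ at $v$ and the identity elsewhere.

\begin{lemma}\label{brick}
The dimension vector of a non-nilpotent brick is an imaginary root.
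\end{lemma}

\begin{proof}
No $S_v$ is both a submodule and a quotient of such a module. So at every vertex either the reflection functor or its inverse applies, and the result is again a non-nilpotent brick. Now use Lemma \ref{roots}(1).
\end{proof}

\begin{lemma}\label{matrices}
Suppose that the vector $\alpha$ attached to partitions $(\mu^i)$ is an imaginary root and is not exceptional. Then there are $X_i\in\Or_{\mu^i}\subset\g$ with $\sum X_i=0$ whose common centralizer in $\g$ is $F$. If $\alpha$ lies in the fundamental region and is not of type {\rm(I)} or {\rm(II)}, they can be chosen to generate the algebra $\g$.
\end{lemma}

\begin{proof}
Choose a sequence of reflections, each lowering the height, which takes $\alpha$ to a vector $\beta$ in the fundamental region. By hypothesis $\beta$ is not of type (I).

\textbf{Step 1:} \emph{There is a brick $T$ over $F$ of dimension $\beta$ which has no $S_v$ as a submodule or a quotient.}

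Suppose that $\beta$ is not of type (II). By \cite[Theorem 1.2]{CB1} and \cite[\S5]{CB2}, the variety of $\Pi$-modules of dimension $\beta$ is geometrically irreducible and its general point is simple. Over a dense open subset of the affine space of representations of $Q$, this variety is a vector bundle. So its $F$-points are Zariski dense, and we can take $T$ absolutely simple.

Now let $\beta=l\delta+\epsilon_u$, with $u$ joined to $u'$. There are infinitely many simple modules of dimension $\delta$ over $\bar F$ \cite[Theorem 2]{CB2}. By the same density we find pairwise non-isomorphic absolutely simple modules $T_1,\dots,T_l$ of dimension $\delta$ over $F$. Their sum has the space $F^l$ at $u'$. Put $F$ at $u$, with maps
\[ a=(1,0,\dots,0)^t:F\to F^l,\qquad b=(0,1,\dots,1):F^l\to F. \]
The relation $ba=0$ at $u$ holds. To restore the relation at $u'$, add to the arrows of $\bigoplus T_t$ components from $T_t$ to $T_1$, for $t\geq2$. The relations are linear equations in these components. They can be solved, because the cokernel of the linear system is dual to $\bigoplus_{t\geq2}\Hom_\Pi(T_1,T_t)=0$.

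The resulting module $T$ has a submodule $T'$ which is a non-split extension of $S_u$ by $T_1$, and $T/T'=\bigoplus_{t\geq2}T_t$. No $S_v$ is a submodule or a quotient of $T$. A submodule vanishing at $u$ is killed by $b$, so it maps to zero in $T/T'$. It follows that $T$ is indecomposable. Its composition factors are distinct, so $T$ is the direct sum of the kernel and the image of any endomorphism. Every endomorphism acts on $T_1$ by a scalar, and therefore equals that scalar.

\textbf{Step 2:} Let $\mathcal C$ be the class of modules $R\supset T$ such that $R/T$ is nilpotent and every $\out_v$ is injective. These modules are bricks, since $\Hom(T,R/T)=0=\Hom(R/T,R)$.

Let $R\in\mathcal C$ have dimension $\gamma$, and suppose that $\inn_v$ has corank $r>0$. Such a $v$ exists unless $R=T$. The relation $\inn_v\out_v=0$ gives $(\gamma,\epsilon_v)\le r$. Replacing $R_v$ by the image of $\inn_v$ gives a member of $\mathcal C$ of dimension $\gamma-r\epsilon_v$, and
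\[ q(\gamma-r\epsilon_v)=q(\gamma)+r\big(r-(\gamma,\epsilon_v)\big)\geq q(\gamma). \]
By induction $q(\gamma)\le q(\beta)$ throughout $\mathcal C$. If $q(\gamma)=q(\beta)$, the displayed inequality is an equality, so $(\gamma,\epsilon_v)=r>0$. We have shown:
\begin{equation}\label{surj}
\text{if $q(\gamma)=q(\beta)$ and $(\gamma,\epsilon_v)\le0$, then $\inn_v$ is surjective.}
\end{equation}
In that case $R^+$ contains $R$ and lies in $\mathcal C$. Reversing the sequence of reflections, we obtain $R\in\mathcal C$ of dimension $\alpha$. Since the $\mu^i$ are partitions, $(\alpha,\epsilon_v)\le0$ for $v\ne0$. So $\inn_v$ is surjective at these vertices by \eqref{surj}.

\textbf{Step 3:} On the $i$-th leg, let $a_j$ be the map into $R_{[i,j]}$ that points away from the centre, and let $b_j$ be the opposite map. Then $a_jb_j=b_{j+1}a_{j+1}$, where $a_n=b_n=0$. Suppose that $a_{j+1}$ is surjective and $b_{j+1}$ is injective. Then $\im b_{j+1}\subset\im a_j$ and $\ker b_j\subset\ker a_{j+1}$. Since $\inn_{[i,j]}$ is surjective and $\out_{[i,j]}$ is injective, $a_j$ is surjective and $b_j$ is injective. By descending induction this holds for all $j$.

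Put $X_i=b_1a_1$. Then $X_i^j=b_1\cdots b_ja_j\cdots a_1$ has rank $\alpha_{[i,j]}$, and $\sum X_i=0$. Since $R_{[i,j]}\cong\im X_i^j$, the centralizer of the $X_i$ is $\End R=F$. In the last case of the lemma $R=T$ is absolutely simple. A common invariant subspace $U$ would give the submodule $(X_i^jU)$, so the $X_i$ generate $\g$ by Burnside's theorem.
\end{proof}

\section{The Orbit Filtration}\label{s4}

Let $P_1,\dots,P_k$ be standard parabolics and let $\mathbf M$ be the product of their Levi subgroups. Let $\tau$ be a finite length representation of $\mathbf M$ on which the diagonal $Z$ acts trivially. We write $V(\tau)$ for the representation of $G^k$ obtained by normalized induction, and we let $\bG$ act diagonally. It is the space of sections of an equivariant sheaf on $\Fl=\prod G/P_i$.

A point $x\in\Fl$ is a $k$-tuple of flags, and hence a representation of $Q$ with injective arrows. Its stabilizer is $G_x=\End(x)^\times$. Let $\tau_x$ be the fibre at $x$, twisted by the modulus character of $G_x$ that occurs in Shapiro's lemma.

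\begin{lemma}\label{orbits}
Suppose that $H_j(G_x/Z,\tau_x)=0$ for all $x$ and all $j>0$. Then $H_j(V(\tau))=0$ for $j>0$, and
\[ m(V(\tau))=\sum_{x\in G\backslash\Fl}\dim H_0(G_x/Z,\tau_x). \]
\end{lemma}

\begin{proof}
By Rosenlicht's theorem, the flag variety has a finite filtration by invariant open subvarieties whose strata $Y$ have geometric quotients $Y\to B$ over $F$. The compactly supported sections over $Y(F)$ form a module over $C_c^\infty(B(F))$, whose action commutes with $\bG$. So each of their homology groups is the space of compactly supported sections of a sheaf on $B(F)$ \cite[\S1]{BZ}. Homology commutes with filtered colimits, so the stalks of this sheaf are the homology groups of the sections over the fibres. Each fibre is a finite union of $G$-orbits that are open in it. Now apply Shapiro's lemma and the long exact sequences of the filtration.
\end{proof}

Definition \ref{nonres} involves only cuspidal supports. We call a finite length representation of $G^k$ \emph{non-resonant} if the diagonal $Z$ acts trivially and all its constituents are non-resonant.

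\begin{proposition}\label{exact}
If $V$ is non-resonant, then $\Ext^j_\bG(V,\mathbb C)=0$ for all $j>0$. Consequently $m$ is additive in short exact sequences of non-resonant representations.
\end{proposition}

\begin{proof}
First let $V=V(\tau)$ with $\tau$ irreducible and cuspidal, and fix $x\in\Fl$. The action on the graded pieces of the flags maps $\End(x)$ onto a subalgebra $A$ of the Lie algebra of $\mathbf M$, with nilpotent kernel. The kernel of $G_x\to A^\times$ is unipotent and acts trivially on $\tau_x$. So we may compute the homology of $\tau_x$ over $A^\times/Z$. Let $Z_{\mathbf M}$ be the centre of $\mathbf M$.

\textbf{Case 1:} $A^\times\cap Z_{\mathbf M}\neq Z$. Then $A$ contains an idempotent other than $0$ and $1$ which is scalar on each graded piece. Lift it to an idempotent $e\in\End(x)$, of rank $r$ say. The element $te+1-e$ has central image in $A^\times$. It acts on $\tau_x$ by $\omega_S(t)|t|^{j/2}$, where $S_i$ consists of the cuspidal factors on whose graded pieces $e=1$. This character is not trivial, so all the homology vanishes.

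\textbf{Case 2:} $A^\times\cap Z_{\mathbf M}=Z$. Then $A^\times/Z$ is a closed subgroup of $\mathbf M/Z_{\mathbf M}$. The cuspidal representation $\tau$ is a direct summand of the space of compactly supported sections of a line bundle on $\mathbf M/Z_{\mathbf M}$. Under $A^\times/Z$ this space is a sum of copies of $C_c^\infty(A^\times/Z)$. So the higher homology of $\tau_x$ vanishes.

Lemma \ref{orbits} now gives the assertion for $V(\tau)$. In general we use descending induction on $j$, and we may assume that $V$ is irreducible. Embed it in some $V(\tau)$ as above. Then $H_j(V)$ is a quotient of $H_{j+1}(V(\tau)/V)=0$.
\end{proof}

\begin{lemma}\label{characters}
Let $\tau$ be a character such that $V(\tau)$ is non-resonant, and let $\alpha$ be the dimension vector of the points of $\Fl$.
\begin{enumerate}
\item $m(V(\tau))$ is the number of orbits of indecomposable $x\in\Fl$ for which $\tau_x$ is trivial.
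\item $m(V(\tau))=0$ if $\alpha$ is not a root, and $m(V(\tau))=1$ if $\alpha$ is a real root.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The character $\tau_x$ factors through the reductive quotient of $G_x/Z$. Suppose that $\End(x)$ contains an idempotent $e\neq0,1$. Then $\tau_x(te+1-e)=\omega_S(t)|t|^{j/2}$ for some $S$ and $j$, so $\tau_x\neq1$. A non-trivial character of a reductive group does not have the cuspidal support of the trivial character, so its homology vanishes. If $x$ is indecomposable, the reductive quotient is $D^\times/F^\times$ for a division algebra $D$, and this group is compact. Now apply Lemma \ref{orbits}.

(2) We use Kac's theorem \cite{Ka}. Over $\bar F$, the dimension vectors of the indecomposable representations of $Q$ are the positive roots, and a real root carries exactly one indecomposable. The latter is defined over $\mathbb Q$ \cite{Sc}.

An indecomposable $x\in\Fl$ becomes a sum of Galois conjugate indecomposables over $\bar F$. So $\alpha$ is a multiple of a root $\beta$. If $\alpha$ is not an imaginary root, then $\beta$ is real. By the Noether-Deuring theorem $x$ is then a sum of copies of the indecomposable of dimension $\beta$. Hence $\alpha=\beta$, and $x$ is unique up to isomorphism.

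Conversely, let $\alpha$ be real. Its indecomposable is non-zero at the central vertex, so it has injective arrows and defines a point $x\in\Fl$. The group $G_x/Z$ is unipotent, and so $\tau_x=1$.
\end{proof}

\begin{remark}\label{general}
Suppose that the block sizes $b_j$ of $\mathbf M$ have no common divisor. Let $\tau$ be the character $\boxtimes_j|\det|^{s_j}$, where $(s_j)$ is a very general point of the hyperplane $\sum b_js_j=0$. Then $V(\tau)$ is an irreducible representation of $G^k$. It is non-resonant because no integral vector lying strictly between $0$ and $(b_j)$ is proportional to $(b_j)$.
\end{remark}

\section{Main Reduction Lemma}\label{s5}

Fix a tuple $\bpi$ with dimension vector $\alpha$. In this section $P_i$ is the parabolic from which $\zeta(\pi_i)$ is induced, so the blocks of $\mathbf M$ are indexed by the segments $\Delta$ of the $\pi_i$. We consider $V=V(\tau)$ with $\tau=\boxtimes_\Delta\tau_\Delta$. Here each $\tau_\Delta$ is either $Z(\Delta)$, or is induced from an unramified character of a parabolic $P_\nu$ with $\Or_\nu\le\Or(Z(\Delta))$. We assume that $V$ is non-resonant.

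\begin{lemma}\label{reduction}
Suppose that $\alpha$ is not an imaginary root.
\begin{enumerate}
\item We have $m(V(\tau))<\infty$.
\item Suppose also that $d(\bpi)=1$. Let $\tau_1,\dots,\tau_s$ be as above, and suppose that an integral combination $\sum c_j\tau_j$ restricts to zero on a compact open subgroup of $\mathbf M$. Then $\sum c_j\,m(V(\tau_j))=0$.
\end{enumerate}
\end{lemma}

The proof occupies the rest of the section.

\subsection{Euler Characteristics on the Building}
The points of the building $\B$ of $\bG$ are the additive norms on $F^n$, taken up to adding a constant. The apartment of a basis $(v_a)$ consists of the norms $p(\sum t_av_a)=\min_a(\val t_a+p_a)$. For $A\in\g$ we put
\[ \val_p(A)=\min_{v\neq0}\big(p(Av)-p(v)\big)=\min_{a,b}(\val A_{ab}+p_a-p_b). \]

For a vertex $y$ with lattice $L_y$, let $U^N_y=1+\varpi^N\End(L_y)$. Let $e_y^N$ be the projection of $V$ onto the vectors fixed by $(U_y^N)^k$. For a facet $\sigma$, let $e^N_\sigma$ be the product of the $e_y^N$ over its vertices. Let $\mathfrak A_\sigma$ be the intersection of the corresponding $\End(L_y)$, and let $\mathfrak A_\sigma^\perp=\sum\End(L_y)$ be the dual lattice. Then $e_\sigma^N$ is the projection onto the vectors fixed by $(1+\varpi^N\mathfrak A_\sigma^\perp)^k$, and it has finite rank.

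Meyer and Solleveld call an equivariant system of idempotents $(e_y)$ \emph{consistent} if adjacent idempotents commute, and $e_ye_ze_{y'}=e_ye_{y'}$ whenever $z$ is adjacent to $y$ and lies in the convex hull of $y$ and $y'$. The groups $U_y^N$ give a consistent system on every smooth representation of $G$ \cite[\S2.2]{MS}. The conditions are preserved by tensor products, so $(e_y^N)$ is consistent. By \cite[Theorems 2.4 and 2.12]{MS} we have the following.
\begin{enumerate}
\item[(A)] The chain complex of $\B$ with coefficients $\sigma\mapsto e_\sigma^NV$ is a resolution of the $\bG$-module $V_N=\sum_ye_y^NV$.
\item[(B)] For a finite convex subcomplex $\Sigma$, the operator $u_\Sigma=\sum_{\sigma\subset\Sigma}(-1)^{\dim\sigma}e^N_\sigma$ is the projection with image $\sum_{y\in\Sigma}\im e_y^N$ and kernel $\bigcap_{y\in\Sigma}\ker e_y^N$.
\end{enumerate}
The next lemma is a variant of the stabilization of the depth projector in \cite{BKV}.

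\begin{lemma}\label{summand}
For large $N$, the $\bG$-module $V_N$ is a direct summand of $V_{N+1}$.
\end{lemma}

\begin{proof}
By (B), the submodule $V'=\bigcap_y\ker e_y^N$ meets $V_N$ trivially. So it is enough to show that every $v$ fixed by $K_{N+1}^k$ lies in $V_N+V'$. Fix a finite convex $\Sigma$ containing all vertices at distance less than $n$ from the vertex $O^n$. Take $N$ so large that $U_y^N\subset K$ for all $y\in\Sigma$. Then $v'=v-u_\Sigma v$ is fixed by $K_{N+1}^k$, and $e_y^Nv'=0$ for $y\in\Sigma$.

Let $y\notin\Sigma$. In a suitable basis of $O^n$ we have $L_y=\bigoplus\varpi^{\lambda_a}O$, with $\lambda_1\geq\dots\geq\lambda_n$ and $\lambda_r-\lambda_{r+1}\geq2$ for some $r$. Subtracting $1$ from $\lambda_1,\dots,\lambda_r$ gives a vertex $z$ closer to $O^n$. For the blocks of size $(r,n-r)$, the lower triangular part of $U_z^N$ lies in $U_y^N$ and its upper unipotent part lies in $K_{N+1}$. Thus $U_z^N\subset U_y^NK_{N+1}$, which gives $e_y^Nv'=e_y^Ne_z^Nv'$. By induction on the distance, $v'\in V'$.
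\end{proof}

Cut each chamber of $\B$ along the finitely many hyperplanes on which two distinct functions of the form $p_a-p_b+c$ agree. Here $c\in\mathbb Z$, and $a=b$ is allowed. Then take the barycentric subdivision. From now on, \emph{simplex} and \emph{vertex} refer to this invariant subdivision. The stabilizer $\bG_\sigma$ of a simplex is compact and fixes it pointwise. We define $e^N_\sigma$ and $\mathfrak A_\sigma$ through the facet containing the interior of $\sigma$.

Subdivision does not change the homology in (A). So the Euler characteristic of $H_*(V_N)$ is
\[ E_N=\sum_{\sigma\bmod\bG}(-1)^{\dim\sigma}\dim(e_\sigma^NV)^{\bG_\sigma}. \]
The $V_N$ exhaust $V$. By Lemma \ref{summand} the maps $H_j(V_N)\to H_j(V)$ are injective for large $N$. Proposition \ref{exact} therefore gives
\begin{equation}\label{limit}
m(V)=\lim_{N\to\infty}E_N.
\end{equation}

\subsection{Asymptotic Traces}
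For $a\in C_c^\infty(\g^k)$ we put
\[ \Op_N(a)=\int_{\g^k}\hat a(Y)\,(1+\varpi^NY)\,dY,\qquad \hat a(Y)=\int_{\g^k} a(X)\,\psi\Big(-\sum_i\tr X_iY_i\Big)dX, \]
where $1+\varpi^NY\in G^k$ acts on $V$ and $\Lambda^k$ has volume $1$. Suppose that $a$ is a function on $\varpi^{-R}\Lambda^k/\varpi^R\Lambda^k$ and that $N\geq3R$. Then $\Op_N(a)$ acts by $a(X)$ on the $\chi_X^N$-eigenspace of $K_{N-R}^k$, and by zero on the other isotypic components.

For $f=f_1\otimes a\in C_c^\infty(\Fl\times\g^k)$, let $\Op_N(f)$ be $\Op_N(a)$ followed by multiplication by $f_1$, and extend this linearly. These operators have finite rank. For fixed $f,f'$ and $g\in \bG$, and for large $N$, we have
\begin{equation}\label{calculus}
\Op_N(ff')=\Op_N(f)\Op_N(f'),\qquad g\Op_N(f)g^{-1}=\Op_N(gf).
\end{equation}
For $\Phi\in C_c^\infty(\bG\times\Fl\times\g^k)$ and large $N$, we define
\[ t_N(\Phi)=\int_\bG\tr\big(g\circ\Op_N(\Phi(g,\cdot,\cdot))\big)\,dg. \]
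Let $\bG$ act on itself by conjugation. By \eqref{calculus}, $t_N(g\Phi)=t_N(\Phi)$ for large $N$.

Let $\mathcal Y\subset\Fl\times\g^k$ be the closed set of pairs $(x,X)$ such that each $X_i$ preserves the flag $x_i$, and induces an element of $\overline{\Or(Z(\Delta))}$ on the graded piece indexed by $\Delta$. Let
\[ \mathcal I=\Big\{(g,x,X)\in\bG\times\mathcal Y:\ g\text{ fixes }(x,X),\ \ \sum_iX_i=0\Big\}. \]

\begin{lemma}\label{support}
If $\Phi$ vanishes on $\mathcal I$, then $t_N(\Phi)=0$ for large $N$.
\end{lemma}

\begin{proof}
By compactness we may assume that $\Phi$ is the characteristic function of a compact open set $A\times B$, with $A\subset\bG$, of one of the following three kinds.

First, suppose that $AB\cap B=\emptyset$. For $g\in A$, \eqref{calculus} gives
\[ \tr(g\Op_N(1_B))=\tr(\Op_N(1_B)\,g\Op_N(1_B))=\tr(\Op_N(1_B1_{gB})\,g)=0. \]
Only finitely many sets $gB$ occur, so this holds uniformly in $g$.

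Second, suppose that for some $Y\in\g$ the function $\psi(\tr Y\sum X_i)$ is a constant $c\neq1$ on $B$. For large $N$ the diagonal element $1+\varpi^NY$ acts by $c$ on the image of $\Op_N(1_B)$, and right multiplication by it preserves $A$. So the integral vanishes.

Third, suppose that $B=C\times(X+\varpi^R\Lambda^k)$ is disjoint from $\mathcal Y$. A non-zero section in the image of $\Op_N(1_B)$ has a non-zero value at some $x\in C$. The stabilizer of $x$ in $K_{N-R}^k$ acts on this value by $\chi_X^N$. Conjugating by $K^k$, we may assume that $x$ is the base point. The unipotent radical acts trivially on the fibre, so $X$ preserves $x$ modulo $\varpi^R$. Lemma \ref{ktype}, applied to each $\tau_\Delta$, then shows that $B$ meets $\mathcal Y$ if $N$ is large. This is a contradiction, so $\Op_N(1_B)=0$.
\end{proof}

\subsection{Stability}
Let $x_{ij}$ denote the proper non-zero members of the flags $x_i$. Choose positive real numbers $\theta_{ij}$ that are linearly independent over $\mathbb Q$. For a subspace $U\subset\bar F^n$ put
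\[ \theta(U)=\sum_{i,j}\theta_{ij}\Big(\dim(U\cap x_{ij})-\frac{\dim U\,\dim x_{ij}}{n}\Big). \]
If $\theta(U)=0$, then every bracket vanishes. We call $(x,X)$ \emph{semistable} if $\theta(U)\le0$ for every $U$ stable under all the $X_i$. We call $X$ \emph{jointly nilpotent} if the $X_i$ are strictly triangular in a common basis.

\begin{lemma}\label{stability}
Let $(g,x,X)\in\mathcal I$.
\begin{enumerate}
\item If $(x,X)$ is not semistable, then $\theta(U)>0$ for some $U\subset F^n$ stable under $X$ and $g$.
\item If $(x,X)$ is semistable and $d(\bpi)=1$, then $g=1$.
\item If $(x,X)$ is semistable and $\alpha$ is not an imaginary root, then $X$ is jointly nilpotent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\theta(U+U')+\theta(U\cap U')\geq\theta(U)+\theta(U')$. So among the $X$-stable subspaces that maximize $\theta$ there is a largest one. It is stable under $g$ and under the Galois group.

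(2) Let $\phi$ be an endomorphism of $(x,X)$ over $\bar F$. Since $\phi(x_{ij})\subset x_{ij}\cap\im\phi$, we have
\begin{equation}\label{kerim}
\theta(\ker\phi)+\theta(\im\phi)\geq0.
\end{equation}
Thus $\theta(\ker\phi)=0$, and so $n(\Delta)\dim(\ker\phi)/n$ is an integer for every $\Delta$. As $d(\bpi)=1$, the map $\phi$ is zero or invertible. Hence all endomorphisms are scalars.

(3) Refine $x_i$ to a decreasing flag such that $X_i$ maps each member into the next. By the definition of $\mathcal Y$, we can do this by cutting the graded piece indexed by $\Delta$ into steps of dimension $b(\Delta)$. The dimension vector $\alpha'$ of the refined flags is $W$-conjugate to $\alpha$.

Take a maximal chain of $X$-stable subspaces of $\bar F^n$ on which $\theta$ vanishes. Suppose that $X$ is not jointly nilpotent. Then it is not jointly nilpotent on some quotient $U/U'$ of consecutive members. By maximality, $\theta$ is negative on the proper non-zero $X$-stable subspaces of $U/U'$. So \eqref{kerim} shows that $U/U'$, with its induced flags and operators, has only scalar endomorphisms.

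The induced refined flags on $U/U'$ form a $\Pi$-module, whose maps are the inclusions and the restrictions of the $X_i$. It is a non-nilpotent brick. By Lemma \ref{brick} its dimension vector $\beta$ satisfies $W\beta\geq0$.

Put $t=\dim(U/U')/n$. Since $\theta(U)=\theta(U')=0$, the graded piece of $U/U'$ indexed by $\Delta$ has dimension $t\,n(\Delta)$. Average $\beta$ over the subgroup of $W$ that permutes the steps belonging to the same $\Delta$. The result is $t\alpha'$. Hence $W\alpha\geq0$, and $\alpha$ is an imaginary root by Lemma \ref{roots}(1). This is a contradiction.
\end{proof}

\subsection{A Morse Function}
For a subspace $U\subset F^n$, let $\deg_pU$ be the value, on a fixed generator of $\bigwedge^{\dim U}U$, of the norm induced by $p$. On an apartment it equals $\min_I(\val w_I+\sum_{a\in I}p_a)$, where the $w_I$ are the Pl\"ucker coordinates of $U$. So it is concave. It is affine on chambers, because each chamber lies in an apartment adapted to $U$. For $(x,X)\in\Fl\times\g^k$ we put
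\begin{align*}
\kappa_x(p)&=-\sum_{i,j}\theta_{ij}\Big(\deg_px_{ij}-\frac{\dim x_{ij}}n\deg_pF^n\Big),\\
r_X(p)&=\max(0,-\val_pX_1,\dots,-\val_pX_k).
\end{align*}
Both functions are convex on $\B$ and affine on simplices. The first is well defined up to a constant.

The differences of $\kappa_x$ at adjacent vertices are bounded independently of $x$. The values of the functions $r_X$ at vertices lie in a fixed set that is finite modulo $\mathbb Z$. So we can fix $\lambda>0$ such that $h=\kappa_x+\lambda r_X$ always satisfies
\begin{equation}\label{lex}
r_X(p)>r_X(p')\ \Longrightarrow\ h(p)>h(p')\qquad\text{for adjacent vertices }p,p'.
\end{equation}

Given $(g,x,X)$, let $C$ be the convex subcomplex of points $p$ with $gp=p$ and $r_X(p)\le1$. For a simplex $\sigma$, let $\sigma^+$ be the face on which $h|_\sigma$ is maximal. We define functions of $(g,x,X)$ by
\[ w_\sigma=(-1)^{\dim\sigma}[\sigma\subset C],\qquad w'_\eta=\sum_{\sigma:\ \sigma^+=\eta}w_\sigma, \]
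where a bracket is $1$ if its condition holds and $0$ otherwise. These functions are locally constant and compactly supported, and they depend equivariantly on the simplex.

\begin{lemma}\label{morse}
Suppose that $w'_\eta$ is non-zero at $(g,x,X)\in\mathcal I$. Then $(x,X)$ is semistable. If moreover $X$ is jointly nilpotent, then $r_X=0$ on $\eta$.
\end{lemma}

\begin{proof}
The hypothesis implies that $\eta\subset C$ and that $h$ is constant on $\eta$. Let $D$ be the full subcomplex of the link of $\eta$ in $C$ spanned by the vertices where $h<h(\eta)$. Then $w'_\eta=\pm(1-\chi(D))$.

Take a small ball about an interior point of $\eta$, and consider the points of $C$ in this ball where $h<h(\eta)$. This set is convex. It is homotopy equivalent to $D$, since $h$ is affine on simplices. If it were non-empty, we would have $\chi(D)=1$ and $w'_\eta=0$. So it is empty, and by convexity $h|_C$ attains its minimum on $\eta$. Let $p$ be a vertex of $\eta$.

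Suppose that $(x,X)$ is not semistable, and take $U$ as in Lemma \ref{stability}(1). Choose an apartment through $p$ whose basis contains a basis of $U$. For $t\geq0$, define $p_t$ by adding $t$ to the coordinates that belong to $U$. Then $\val_{p_t}A\geq\val_pA$ for every matrix $A$ that preserves $U$. Applied to the $X_i$, this gives $r_X(p_t)\le r_X(p)$. Applied to a lift of $g$ and its inverse, it gives $gp_t=p_t$. So $p_t\in C$. For large $t$ the slope of $\deg_{p_t}x_{ij}$ is $\dim(U\cap x_{ij})$, and hence the slope of $\kappa_x(p_t)$ is $-\theta(U)<0$. This contradicts the minimality of $h(p)$.

Now suppose that $X$ is jointly nilpotent. Then $\{r_X=0\}$ is non-empty, closed, convex and stable under $g$. Its point nearest to $p$ is fixed by $g$, and so lies in $C$. If $r_X(p)>0$, convexity gives a vertex $p'$ adjacent to $p$ in $C$ with $r_X(p')<r_X(p)$. By \eqref{lex} this again contradicts minimality.
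\end{proof}

\subsection{Proof of Lemma \ref{reduction}}
Define
\[ \Phi_0=\sum_{\eta\bmod\bG}\frac{w'_\eta\cdot[r_X|_\eta=0]}{\vol\bG_\eta},\qquad \Phi_1=\sum_{\eta\bmod\bG}\frac{w'_\eta\cdot[r_X|_\eta\neq0]}{\vol\bG_\eta}. \]
These functions do not depend on $\tau$. We claim that, for large $N$,
\begin{equation}\label{traces}
E_N=t_N(\Phi_0),\qquad E_{N+1}-E_N=t_N(\Phi_1).
\end{equation}

The condition $r_X|_\sigma=0$ means that $X\in\mathfrak A_\sigma^k$, and the condition $r_X|_\sigma\le1$ means that $X\in\varpi^{-1}\mathfrak A_\sigma^k$. The map $\Op_N$ takes the characteristic functions of these two lattices to $e^N_\sigma$ and $e^{N+1}_\sigma$. So \eqref{traces} holds with $w$ in place of $w'$. By \eqref{lex}, $r_X$ vanishes on $\sigma$ if and only if it vanishes on $\sigma^+$. The invariance of $t_N$ therefore shows that $t_N(\Phi_0)$, formed with either $w$ or $w'$, equals
\[ \sum_{(\eta\subset\sigma)\bmod\bG}\frac{t_N\big(w_\sigma\cdot[\sigma^+=\eta]\cdot[r_X|_\eta=0]\big)}{\vol\bG_\sigma}. \]
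The same argument applies to $\Phi_1$. This proves \eqref{traces}.

By Lemmas \ref{morse} and \ref{stability}(3), $\Phi_1$ vanishes on $\mathcal I$. So $E_N$ is eventually constant by Lemma \ref{support}, and (1) follows from \eqref{limit}.

Suppose that $d(\bpi)=1$. By Lemmas \ref{morse} and \ref{stability}(2), the restriction of $\Phi_0$ to $\mathcal I$ is supported at $g=1$. So for any fixed $M$, Lemma \ref{support} gives
\[ E_N=t_N\big([g\in ZK_M/Z]\cdot\Phi_0\big)\qquad\text{for large }N. \]
The right side is the trace of an operator built from the action of $K_M^k$ and from multiplication by functions on $\Fl$. Since $K_M$ is normal in $K$ and $G=KP_i$, the space $V(\tau)$ with these two actions depends only on the restriction of $\tau$ to $\mathbf M\cap K_M^k$, and it does so additively. Taking $M$ large, we obtain (2) from \eqref{limit}. \qed

\section{Proof of parts (1) and (3) of Theorem \ref{main}}\label{s6}

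Suppose that $\alpha$ is not an imaginary root, and let $\tau=\boxtimes_\Delta Z(\Delta)$. Then $V(\tau)=\bigotimes_i\zeta(\pi_i)$. Proposition \ref{exact} and Lemma \ref{reduction}(1) give $m(\bpi)\le m(V(\tau))<\infty$. This proves (1).

Suppose also that $d(\bpi)=1$. Apply \eqref{germ} to each $Z(\Delta)$. On a small compact open subgroup of $\mathbf M$ we get $\tau=\sum_\nu c_\nu\tau_\nu$. Here $\nu=(\nu_\Delta)$ runs over the families of partitions with $\Or_{\nu_\Delta}\le\Or(Z(\Delta))$, and $\tau_\nu$ is induced from any unramified character of the parabolic of type $\nu$. The parts of $\nu$ have no common divisor. So by Remark \ref{general} we can choose this character to make $V(\tau_\nu)$ non-resonant. Lemma \ref{reduction}(2) then gives
\[ m(V(\tau))=\sum_\nu c_\nu\,m(V(\tau_\nu)). \]

Each $V(\tau_\nu)$ is induced from a character, so Lemma \ref{characters} applies to it. The leading term has coefficient $1$, and its dimension vector is $W$-conjugate to $\alpha$. The other terms correspond to strictly smaller tuples of orbits, so their dimension vectors are not roots by Lemma \ref{roots}(2). Hence $m(V(\tau))$ is $1$ if $\alpha$ is a real root and $0$ if $\alpha$ is not a root. This proves (3). \qed

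\section{Proof of part (2) of Theorem \ref{main} and of Theorem \ref{large}}\label{s7}

In this section $V=\bigotimes\pi_i$ and $V^\vee=\bigotimes\pi_i^\vee$.

\subsection{A Regularized Integral}

\begin{lemma}\label{regularize}
If $\bpi$ is non-resonant, there is a bilinear form $\mathcal P$ on $V\times V^\vee$ which is $\bG$-invariant in the first variable, and which equals $\int_\bG\langle gv,v'\rangle\,dg$ whenever the integrand has compact support.
\end{lemma}

\begin{proof}
Put $a_r(t)=\mathrm{diag}(t1_r,1_{n-r})$. For $s\in\mathbb N^{n-1}$ put $a^s=\prod_ra_r(\varpi)^{s_r}$. Each $g\in\bG$ lies in a unique double coset $Ka^{s(g)}K$. Let $\varphi(g)=\langle gv,v'\rangle$, and consider the formal power series
\[ \mathcal Z(\varphi,z)=\int_\bG\varphi(g)z^{s(g)}dg. \]

Fix $g_0\in \bG$ and put $c(g)=s(gg_0)-s(g)$. The vector $s(g)$ is a linear function of the valuations of the matrices $\bigwedge^jg$. For diagonal $a$ and $y,y'\in K$, the valuation of $\bigwedge^j(yay'g_0)$ is the minimum, over the rows of $\bigwedge^j(y'g_0)$, of the valuation of the row plus that of the corresponding entry of $\bigwedge^ja$. The valuations of these rows are bounded. So only those entries of $\bigwedge^ja$ matter whose valuation is within a bounded distance of the least one. It follows that $c$ takes finitely many values. It also follows that there is $C\geq1$ such that
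\[ c(ya^sa_r(t)y')=c(ya^sy')\qquad\text{for }s_r\geq C,\ t\in O\setminus\{0\}. \]
Write $\varphi=\sum_c\varphi_c$ according to the values of $c$.

\textbf{Claim:} Each $\mathcal Z(\varphi_c,z)$ is a rational function that is regular at $z=(1,\dots,1)$.

Choose $M$ such that $K_M^k$ fixes $v$ and $v'$, and let $e$ be the projection onto the finite dimensional space $V^{K_M^k}$. By \cite[\S4.1]{Ca}, the operators $eae$ are multiplicative on the monoid generated by the $a_r(t)$ with $t\in O\setminus\{0\}$. Moreover, as $t$ runs over the elements of positive valuation, the non-zero joint eigenvalues of $ea_r(t)e$ are central exponents of the Jacquet modules of type $(r,n-r)$. Thus every joint eigenvalue of the operators $T_t=|t|^{-r(n-r)}ea_r(t)e$ is zero or of the form $\omega_S|\cdot|^{j/2}$. None of them is identically $1$. So there is a finite relation
\[ \sum_{t\in O\setminus\{0\}}\gamma_tT_t=0\qquad\text{with}\qquad\sum_t\gamma_t\neq0. \]

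Let $b(s)$ be the coefficient of $z^s$ in $\mathcal Z(\varphi_c,z)$. For $s_r\geq1$, replacing $a^s$ by $a^sa_r(t)$ multiplies the volume of the double coset by $|t|^{-r(n-r)}$. Integrating over $y,y'\in K$, we get
\[ \sum_t\gamma_t\,b(s_1,\dots,s_r+\val t,\dots,s_{n-1})=0\qquad\text{for }s_r\geq C. \]
We have such a recurrence for every $r$. Hence there are polynomials $D_r$ with $D_r(1)\neq0$ such that $\prod_rD_r(z_r)\cdot\mathcal Z(\varphi_c,z)$ is a polynomial. This proves the claim.

Define $\mathcal P(v,v')=\mathcal Z(\varphi,1)$. The series attached to $g_0^{-1}v$ is $\sum_cz^c\mathcal Z(\varphi_c,z)$, and by the claim it has the same value at $z=1$.
\end{proof}

\subsection{Construction of Invariant Forms}
The inequality in Theorem \ref{large} says that $\alpha$ lies in the fundamental region. So under the hypotheses of either statement, Lemma \ref{matrices} provides $X_i\in\Or(\pi_i)$ with sum zero and common centralizer $F$. In the case of Theorem \ref{large} they generate $\g$. After scaling we may assume that $X\in\Lambda^k$.

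There is an integer $c\geq0$ such that
\begin{equation}\label{centralizer}
\max_i\|[X_i,A]\|\geq|\varpi|^c\,\mathrm{dist}(A,F)\qquad\text{for all }A\in\g.
\end{equation}
Fix $M>c$. Then \eqref{centralizer} also holds for every tuple in $\Omega=X+\varpi^M\Lambda^k$. We take $M$ so large that \eqref{germ} holds for all the $\pi_i$, and that $X_i+\varpi^M\Lambda$ meets no orbit smaller than $\Or(\pi_i)$.

For large $N$, let $A_N\subset V$ be the $\chi^N_X$-eigenspace of $K_{N-M}^k$. It is finite dimensional and stable under $K_M^k$. Its dual is the eigenspace $A_N^\vee\subset V^\vee$ for the inverse character. Below, $K_M$ acts diagonally.

\textbf{Step 1:} \emph{The dimension of $A_N^{K_M}$ tends to infinity with $N$.}

Since $\sum X_i=0$, the character $\chi_X^N$ extends to a character $\xi$ of $J_N=K_M\cdot K_{N-M}^k$ that is trivial on the diagonal $K_M$. We want the multiplicity of $\xi$ in $V$. By \eqref{germ} and Lemma \ref{ktype}, it equals the multiplicity of $\xi$ in $C^\infty(\Fl)$, where $\Fl$ is the variety of $k$-tuples of flags with dimension vector $\alpha$. (The restriction of $I_\nu$ to $K_M$ does not depend on the order of the parts of $\nu$.) This is the number of $J_N$-orbits on $\Fl$ on whose stabilizers $\xi$ is trivial.

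Let $\mathcal S$ be the set of $X'\in\Omega\cap\prod\Or(\pi_i)$ with $\sum X_i'=0$. The images of the powers of the $X_i'$ define a point $x(X')\in\Fl$. Let $(y(1+Y_i))_i\in J_N$ fix this point, where $y\in K_M$ and $Y_i\in\varpi^{N-M}\Lambda$. Then $\tr(X_i'y(1+Y_i))=0$ for every $i$. Summing over $i$ gives $\sum\tr(X_i'yY_i)=0$. Since $X'_iy\equiv X_i$ modulo $\varpi^M$, we get $\sum\tr(X_iY_i)\in\varpi^NO$. So $\xi$ is trivial on the stabilizer of $x(X')$.

The sum map $\prod\Or(\pi_i)\to\mathfrak{sl}_n$ is submersive at $X$, because the centralizer of $X$ is $F$. So near $X$ the set $\mathcal S$ is a manifold of dimension $2\dim\Fl-n^2+1$. This exceeds $\dim\Fl$, since $q(\alpha)=n^2-\dim\Fl\le0$. On the other hand, $X'$ is a conormal vector to the $G$-orbit of $x(X')$, and the conormal bundle of an orbit has dimension $\dim\Fl$. Hence the points $x(X')$ lie in infinitely many $G$-orbits. Any finite number of distinct $K_M$-orbits are compact and disjoint, so they lie in distinct $J_N$-orbits for large $N$. This completes Step 1.

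\textbf{Step 2:} The group $K_{N-M-c}^k$ acts on $A_N$ through the characters $\chi_{X'}^N$, with $X'$ in the finite set $\Omega/\varpi^{M+c}\Lambda^k$. This set does not depend on $N$, and $K_M$ permutes it. For a $K_M$-orbit $o$ in this set, let $A_{N,o}$ be the sum of the corresponding eigenspaces. By Step 1, the dimensions of the spaces $A_{N,o}^{K_M}$ are unbounded.

We claim that, for $v\in A_{N,o}$ and $v'\in A_{N,o}^\vee$, the function $\langle gv,v'\rangle$ is supported on $ZK_M$. Translating by $K_M$, we may assume that $v$ and $v'$ are eigenvectors belonging to the same $X'$. Suppose that $\langle gv,v'\rangle\neq0$, and scale $g$ so that $\|g\|=1$. The character $\chi_{X'}^N$ agrees with its conjugate by $g$ on the intersection of their domains. This means that
\[ X_i'-gX_i'g^{-1}\in\varpi^{M+c}(\Lambda+g\Lambda g^{-1})\qquad\text{for all }i. \]
Multiplying on the right by $g$ gives $[X_i',g]\in\varpi^{M+c}\Lambda$. By \eqref{centralizer} we get $g\in ZK_M$, as claimed. For $K_M$-fixed vectors it follows that
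\begin{equation}\label{perfect}
\int_\bG\langle gv,v'\rangle\,dg=\vol(ZK_M/Z)\,\langle v,v'\rangle.
\end{equation}
The right side is a perfect pairing between $A_{N,o}^{K_M}$ and $(A^\vee_{N,o})^{K_M}$.

\textbf{Step 3:} Suppose that $\bpi$ is non-resonant. By Lemma \ref{regularize} and \eqref{perfect}, the map $v'\mapsto\mathcal P(\cdot,v')$ embeds $(A_{N,o}^\vee)^{K_M}$ in $\Hom_G(V,\mathbb C)$. This proves Theorem \ref{main}(2).

For Theorem \ref{large}, it is enough to show that $\langle gv,v'\rangle$ has compact support in $\bG$ for all $v\in V$ and $v'\in A_N^\vee$. The ordinary integral can then take the place of $\mathcal P$. Choose $n^2$ words in the $X_i$ that form a basis of $\g$. We may assume that $M$ was chosen so large that these words span the same lattice for every tuple in $\Omega$.

Let $v$ be fixed by $K_L^k$, and suppose that $\langle gv,v'\rangle\neq0$. Then $\chi^N_{X_i}$ is trivial on $K_{N-M}\cap gK_Lg^{-1}$ for each $i$. So there is $X'\in\Omega$ with $g^{-1}X_i'g\in\varpi^{N-L}\Lambda$ for all $i$. Evaluating the chosen words at $X'$, we see that $g^{-1}\Lambda g$ lies in a bounded set independent of $g$. This confines $g$ to a compact subset of $\bG$. \qed

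\section{Proof of Theorem \ref{split}}\label{s8}

Here $Z(\Delta)=\chi_\Delta\circ\det$ for every segment. So $\tau=\boxtimes_\Delta Z(\Delta)$ is a character, and $V(\tau)=\bigotimes\zeta(\pi_i)$. By Proposition \ref{exact} and \eqref{lower},
\begin{equation}\label{sum}
m(V(\tau))=m(\bpi)+\sum_{\bpi'}m(\bpi'),
\end{equation}
where the sum is finite and each $\bpi'$ has a strictly smaller tuple of orbits.

\textbf{Case 1:} $\alpha$ is not an imaginary root. By Lemma \ref{roots}(2), no $\alpha(\bpi')$ is a root. Applying \eqref{sum} and Lemma \ref{characters}(2) to $\bpi'$ gives $m(\bpi')=0$. So $m(\bpi)=m(V(\tau))$, and Lemma \ref{characters}(2) gives the result.

\textbf{Case 2:} $\alpha$ is an imaginary root. By Theorem \ref{main}(2) we may assume that $\alpha=l\beta$, where $l\geq2$ and $\beta$ is an indivisible isotropic root. By \eqref{tits} we have $q(\alpha(\bpi'))>0$, so $m(\bpi')$ is finite by Case 1. It remains to show that $m(V(\tau))=\infty$.

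Every $b(\Delta)$ is divisible by $l$. The character $\omega=\prod_\Delta\chi_\Delta^{b(\Delta)/l}$ satisfies $\omega^l=1$, and by non-resonance its order is exactly $l$. By class field theory there is a cyclic extension $E/F$ of degree $l$ with $\omega\circ N_{E/F}=1$.

Let $\Fl'$ be the product of flag varieties of $\GL_{n/l}$ with block sizes $b(\Delta)/l$. Apply Theorem \ref{main}(2) to the tuple for $\GL_{n/l}(F)$ given by Remark \ref{general}, whose dimension vector is $\beta$. By Lemma \ref{characters}(1), $\Fl'(F)$ contains infinitely many orbits of indecomposable points. These points are absolutely indecomposable, because $\beta$ is indivisible.

The absolutely indecomposable locus of $\Fl'$ is constructible. Partition it into finitely many invariant $F$-subvarieties $Y$ having smooth geometric quotients $Y\to B$, with $B$ smooth and equidimensional. For one of them, $Y(F)\neq\emptyset$ and $\dim B>0$. The image of $Y(E)$ in $B(E)$ is then non-empty and open. So it contains infinitely many points that are not defined over a proper subextension of $E/F$.

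Let $x'\in Y(E)$ lie over such a point. Its $l$ Galois conjugates are pairwise non-isomorphic. Restriction of scalars therefore gives an indecomposable point $x\in\Fl$, and the quotient of $\End(x)$ by its radical is $E$. We obtain infinitely many orbits of such $x$. On $E^\times$ the character $\tau_x$ is the product of $\omega\circ N_{E/F}$ and a positive character. It is trivial, since $E^\times/F^\times$ is compact. Hence $m(V(\tau))=\infty$ by Lemma \ref{characters}(1). \qed

\section{A Final Remark}\label{s9}

Non-resonance cannot be dropped from Theorem \ref{split}. Three copies of the Steinberg representation of $\GL_2(F)$ give a real root, but have multiplicity $0$ by \cite{Pr}. Nor can the hypothesis $d(\bpi)=1$ be dropped from Theorem \ref{main}(3). For a cuspidal $\rho$, the pair $(\rho,\rho^\vee)$ is non-resonant and has multiplicity $1$, although $q(\alpha)=n$.

Three questions are not settled here. First, we say nothing about resonant tuples beyond Theorem \ref{large}. Second, we expect that $m(\bpi)=\infty$ for every non-resonant tuple with exceptional $\alpha$, but we have proved this only for subquotients of principal series. Third, when $d(\bpi)>1$ and $\alpha$ is not imaginary, we have proved only finiteness for general cuspidal supports. For a real root, the identity $2=(2-k)n^2+\sum_\Delta n(\Delta)b(\Delta)$ shows that the only remaining case is $d(\bpi)=2$. There the multiplicity is not a function of $\alpha$ alone: for three cuspidal representations of $\GL_2(F)$ it is $0$ or $1$, depending on Prasad's dichotomy with the quaternion algebra \cite{Pr}.

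\end{document}
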